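\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\baselineskip=17pt

\title[Sharpness of Liouville's inequality]
{Sharpness of Liouville's inequality \\ for algebraic numbers of unequal heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Bugeaud asked for algebraic numbers $\xi$ and $\zeta$ of degrees
$n\ge m+2$ and $m$ which attain Liouville's inequality up to a
constant, with $H(\zeta)$ close to a prescribed power $H(\xi)^c$,
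$c>1$. We solve this problem for $c=2$ and all degrees, for every
integer $c$ when $n\le 2m-4c^2+1$, and for every real $c\le2$ when
$m=1$. For cubic and rational numbers we solve it for every $c\le3$,
which under the $abc$ conjecture is the exact range.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in Diophantine approximation is how close two
algebraic numbers of given degrees can be. Let the \emph{height}
$H(\xi)$ of an algebraic number $\xi$ be the maximum modulus of the
coefficients of its minimal polynomial over $\Z$. Liouville's
inequality (Corollary A.2 of \cite{Bu1}) states that distinct algebraic
numbers $\xi$ and $\zeta$ of degrees $n$ and $m$ satisfy
\begin{equation}\label{liouville}
 |\xi-\zeta|\gg H(\xi)^{-m}H(\zeta)^{-n},
\end{equation}
with a constant depending only on $n$ and $m$. Y.~Bugeaud and
M.~Mignotte \cite{BM} showed that this is sharp when $m=1$ or $m=n$,
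and Bugeaud \cite{Bu2} recently did so for all $n$ and $m$, by means of
pairs with $H(\zeta)\asymp H(\xi)$. On the other hand, when $\xi$ is
fixed, a theorem of W.~M.~Schmidt \cite{Sc} replaces the exponent $n$
by $m+1+\varepsilon$. For $n\ge m+2$ it is thus natural to ask how
large $H(\zeta)$ can be, compared with $H(\xi)$, while
\eqref{liouville} remains sharp.

Denote by $\cS(n,m)$ the set of real numbers $c\ge1$ such that, for
each $\varepsilon>0$, there are a constant $\kappa$ and infinitely many
pairs of real algebraic numbers $\xi,\zeta$ of degrees $n,m$ with
\begin{equation}\label{problem}
 0<|\xi-\zeta|\le\kappa H(\xi)^{-m}H(\zeta)^{-n},\qquad
 H(\xi)^{c-\varepsilon}<H(\zeta)<H(\xi)^{c+\varepsilon}.
\end{equation}
Problem 4.4 of \cite{Bu2} asks for such pairs when $n\ge m+2$ and
$c>1$. The solutions recorded there all have $m=1$. A construction of
Bugeaud and A.~Dujella \cite{BD} gives $2\in\cS(n,1)$, and one of
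D.~Badziahin \cite{Ba} gives $3\in\cS(3,1)$. (Section 4 of \cite{Bu2}
also reports related work of T.~Pejkovi\'c in total degree at most
five.) Our main result treats all pairs of degrees, and arbitrarily
large values of $c$.

\begin{theoremA}
Let $n\ge m\ge1$ and $c\ge1$ be integers. Suppose that one of the
following conditions holds.
\begin{itemize}
\item[(i)] We have $c=2$.
\item[(ii)] There is a positive integer $e\equiv n \pmod 2$ such that
\[
 (2c-1)e<2m-n\le(2c+1)e .
\]
\end{itemize}
Then, for each sufficiently large $X$, there are real algebraic numbers
$\xi$ of degree $n$ and $\zeta$ of degree $m$ with
\[
 H(\xi)\asymp X,\qquad H(\zeta)\asymp X^c,\qquad
 |\xi-\zeta|\asymp H(\xi)^{-m}H(\zeta)^{-n}.
\]
In particular $c\in\cS(n,m)$.
\end{theoremA}

Condition (ii) confines $e$ to a half-open interval of length
$2(2m-n)/(4c^2-1)$. It therefore holds whenever
\[
 n\le 2m-4c^2+1 .
\]
So, for each integer $c$, Bugeaud's problem has a solution for
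asymptotically at least half of all pairs of degrees. We show in the
next section that, as $c$ grows, the factor $2$ in front of $m$ cannot
be improved by families of the kind used here.

Theorem A also bears on the question, studied in \cite{Ba} and
\cite{Bu2}, of whether one exponent in \eqref{liouville} can be lowered
at the expense of the other. When $2m-n\ge3$, the choice $e\in\{1,2\}$
satisfies (ii) with some $c\ge(2m-n-2)/4$. Together with (i), this
gives the following.

\begin{corollary}
Let $n\ge m\ge1$ and $v\le n$. If
$|\xi-\zeta|\gg H(\xi)^{-u}H(\zeta)^{-v}$ for all distinct real
algebraic numbers $\xi$ of degree $n$ and $\zeta$ of degree $m$, then
\[
 u-m\ \ge\ \max\Big\{2,\ \frac{2m-n-2}{4}\Big\}\,(n-v).
\]
\end{corollary}

Corollary 1.5 of \cite{Bu2} is the same inequality with the maximum
replaced by $1$. For $n$ close to $3m/2$, we see that a version of
Schmidt's theorem with a constant of the form $H(\xi)^{-u}$ would
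require $u\ge(1/16+o(1))m^2$.

When $\zeta$ is rational, we can also reach the non-integral values
of $c$.

\begin{theoremB}
For each $n\ge3$, the set $\cS(n,1)$ is an interval containing $[1,2]$.
The set $\cS(3,1)$ contains $[1,3]$, and it is equal to $[1,3]$ if the
$abc$ conjecture holds.
\end{theoremB}

The conditional upper bound is a direct consequence of \cite{Ba}. It
shows that Bugeaud's problem should not be expected to have a solution
for every triple $(n,m,c)$. We do not determine all the triples for
which it does; see the remark at the end of Section 2.

The proof of Theorem A rests on polynomial identities which are
constructed in Section 3. For part (i) they come from orthogonal
polynomials. For part (ii) we start from a Thue equation of degree $c$
with a large polynomial solution, restrict it to a sublattice
containing that solution, and exchange the roles of the variable and
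the parameter. In Section 4 we pass from these identities to algebraic
numbers, and we prove Theorem B by a similar change of lattice
over~$\Z$.

Unless otherwise stated, the constants implied by $\ll$, $\gg$ and
$\asymp$ depend at most on $n$, $m$, $c$ and on the fixed polynomials
under consideration.

\section{Optimality among polynomial families}

Let $P,Q\in\Q[x,t]$ be irreducible and not proportional, of positive
degrees $n,m$ in $x$ and of positive degrees $h,\ell$ in $t$. We say
that they form a \emph{sharp family} if, for infinitely many positive
integers $a$, some root of $P(x,a)$ is at distance $\ll a^{-mh-n\ell}$
from some root of $Q(x,a)$. The corresponding value of $c$ is $\ell/h$.
The families which prove Theorem A have $h=1$. The next result shows
that the constant $2$ in both theorems is asymptotically the best that
such families can give. It is not needed in the later sections.

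\begin{proposition}\label{prop_optimal}
Let $P,Q$ be a sharp family and put $c=\ell/h$.
\begin{itemize}
\item[(i)] If $m=1$ and $n\ge3$, then $c\le 2+1/(n-2)$.
\item[(ii)] If $h=1$ and $c\ge3$, then $n/m\le 2+1/(c-2)$.
\end{itemize}
\end{proposition}

We deduce this from a bound for Thue equations over $\C[t]$. Below,
$\deg$ denotes the leading exponent of a Puiseux series at $t=\infty$.
For $k=3$, the following lemma is essentially H.~Davenport's inequality
for $f^3-g^2$ \cite{Da}.

\begin{lemma}\label{lem_braid}
Let $G\in\C[t][z]$ be monic of degree $k\ge3$ in $z$, with discriminant
$D\neq0$. Then its roots $z_1,\dots,z_k$ satisfy
$\deg(z_i-z_j)\le\deg D$.
\end{lemma}

\begin{proof}
We use the twist number $\omega$ of A.~V.~Malyutin \cite{Ma}, also
called the fractional Dehn twist coefficient (compare \cite{HM} for its
use on quasipositive braids). It is a real-valued class function on the
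braid group on $k$ strands which satisfies
\[
 |\omega(\alpha\beta)-\omega(\alpha)-\omega(\beta)|\le1,\quad
 \omega(\beta^N)=N\omega(\beta),\quad
 \omega(\Delta^2\beta)=\omega(\beta)+1,
\]
where $\Delta^2$ is the full twist. Moreover, it vanishes on any braid
word from which one of the Artin generators and its inverse are absent.

After a translation of $z$, we may assume that $z_1+\dots+z_k=0$. Let
$t_0$ be a zero of $D$, let $\nu=\nu(t_0)\ge0$ be the least order of
vanishing at $t_0$ of a root of $G$, and let $\beta$ be the braid traced
by the roots along a small circle around $t_0$. Choose $N$ so that the
roots are holomorphic functions of $\tau$, where $t=t_0+\tau^N$, and
write them as $\tau^{N\nu}y_i(\tau)$. The numbers $y_i(0)$ have sum
zero and are not all zero, so they are not all equal. For small $\tau$,
a fixed line therefore separates the $y_i(\tau)$ into two non-empty
groups, and the braid $\beta'$ that they trace has $\omega(\beta')=0$.
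Since $\beta^N$ is conjugate to $\Delta^{2N\nu}\beta'$, we get
$\omega(\beta)=\nu$. In the same way, the braid traced along a large
circle has twist number $\max_i\deg z_i$. That braid is a product of
conjugates of the local braids, one for each zero of $D$. Hence
\[
 \max_i\deg z_i\le\sum_{D(t_0)=0}\big(1+\nu(t_0)\big).
\]
It remains to see that $D$ vanishes to order at least $1+\nu$ at $t_0$.
This is clear if $\nu=0$. Otherwise $\nu\ge1/k$, and the order is at
least $k(k-1)\nu\ge(k+1)\nu\ge1+\nu$.
\end{proof}

Bounds of the next type, with larger constants, are classical (see
\cite{Mas}).

\begin{lemma}\label{lem_thue}
Let $F$ be a binary form of degree $k\ge3$ over $\C[t]$ with non-zero
discriminant, whose coefficients have degree at most $h$. Let
$p,q\in\C[t]$ satisfy $F(p,q)=1$, and put $\ell=\max\{\deg p,\deg q\}$.
Then $(k-2)\ell\le(2k-3)h$.
\end{lemma}

\begin{proof}
We may assume that some coefficient of $F$ has degree $h$. Over the
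field of Puiseux series, write $F=fL_1\cdots L_k$, where $\deg f=h$ and
each $L_i$ is a linear form whose coefficients have maximal degree $0$.
Put
\[
 \rho_i=\ell-\deg L_i(p,q)\ge0,\qquad \rho_{ij}=-\deg\det(L_i,L_j),
\]
and assume that $\rho_1$ is the largest of the $\rho_i$. The
ultrametric inequality for the projective distance gives
$\rho_{ij}\ge\min\{\rho_i,\rho_j\}$, with equality if
$\rho_i\ne\rho_j$. If $D$ denotes the discriminant of $F$, we have
\begin{equation}\label{eq_rho}
 \sum_i\rho_i=k\ell+h,\qquad \deg D=(2k-2)h-2\sum_{i<j}\rho_{ij}.
\end{equation}
If all the $\rho_i$ are equal, then
$0\le\deg D\le(2k-2)h-(k-1)(k\ell+h)$. Thus $k\ell\le h$, and we are
done.

Suppose now that $\rho_j<\rho_1$ for some $j$. Choose $p',q'\in\C[t]$
with $pq'-p'q=1$. The polynomial $G(z)=F(pz+p',qz+q')$ is monic with
discriminant $D$, and its roots $z_i=-L_i(p',q')/L_i(p,q)$ satisfy
\[
 \deg(z_1-z_j)=\deg\frac{\det(L_1,L_j)}{L_1(p,q)L_j(p,q)}=\rho_1-2\ell .
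\]
Lemma \ref{lem_braid} and \eqref{eq_rho} then give
\[
 \rho_1-2\ell\le\deg D\le(2k-2)h-\sum_{i\ge2}\rho_i
 =(2k-3)h-k\ell+\rho_1,
\]
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_optimal}]
Along a subsequence of the integers $a$, the two close roots are values
of two fixed Puiseux series at $t=\infty$, whose difference has degree
at most $-mh-n\ell$. So the curves $P=0$ and $Q=0$ of
$\mathbb{P}^1\times\mathbb{P}^1$ meet with multiplicity at least
$mh+n\ell$ at some point $(x_0,\infty)$. By B\'ezout's theorem they
meet nowhere else. After a M\"obius transformation of $x$ over $\C$, we
may assume that $x_0=\infty$.

If $m=1$, write $Q=q(t)x-p(t)$ and let $F$ be the homogenization of $P$
with respect to $x$. Its discriminant is non-zero, because $P$ has no
repeated factor. The polynomial $F(p,q)$ has no complex zero, so it is
a non-zero constant, and Lemma \ref{lem_thue} gives
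$(n-2)\ell\le(2n-3)h$. This is (i). Exchanging $x$ and $t$ gives (ii).
\end{proof}

\begin{remark}
Proposition \ref{prop_optimal} concerns polynomial families only, and
gives no upper bound for the sets $\cS(n,m)$ themselves. It suggests
that the right endpoint of $\cS(n,1)$ lies between $2$ and $2+1/(n-2)$.
For $m\ge2$, we leave open the non-integral values of $c$, as well as
the integers $c\ge3$ which do not satisfy condition (ii) of Theorem A.
\end{remark}

\section{Construction of polynomials}

In this section we fix integers $n,m,c$ as in Theorem A, and we prove
the following.

\begin{proposition}\label{prop_identity}
There exist $A,B\in\Q[x]$ and $Q\in\Q[x,t]$ such that
\begin{itemize}
\item[(a)] $\deg A=n$ and $\deg B=n-1$;
\item[(b)] $\deg_xQ\le m$, $\deg_tQ\le c$, and the coefficient of
$x^mt^{c-1}$ in $Q$ is not zero;
\item[(c)] $B^c\,Q(x,A/B)$ is a non-zero constant.
\end{itemize}
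\end{proposition}

\begin{proof}[Proof under condition (i)]
Here $c=2$. Consider the Laurent series
\[
 \delta=(x+2)^{m-1}\sqrt{x^2-1}=x^m+\cdots\in\Q((1/x))
\]
and the positive measure $d\mu=\pi^{-1}(y+2)^{m-1}\sqrt{1-y^2}\,dy$ on
$[-1,1]$. The moments of $\mu$ are rational, so its monic orthogonal
polynomials $q_0,q_1,\dots$ lie in $\Q[x]$. Let $p_j\in\Q[x]$ be the
polynomial part of $q_j\delta$, and put
\[
 \eta_j=q_j\delta-p_j,\qquad \eta_j^*=q_j\delta+p_j .
\]
From the formula
\[
 \sqrt{x^2-1}=x-\frac1\pi\int_{-1}^1\frac{\sqrt{1-y^2}}{x-y}\,dy
\]
we get
\[
 \eta_j=-\int\frac{q_j(y)}{x-y}\,d\mu(y)
 =-\sum_{i\ge0}x^{-i-1}\int y^iq_j(y)\,d\mu(y).
\]
The last integral vanishes for $i<j$ and is positive for $i=j$.
Therefore, as series in $x$,
\begin{equation}\label{eq_eta}
 \deg\eta_j=-j-1,\qquad \deg\eta_j^*=j+m .
\end{equation}
We take $A=q_n$, $B=q_{n-1}$ and
\[
 Q=\delta^2(tq_{n-1}-q_n)^2-(tp_{n-1}-p_n)^2
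  =(t\eta_{n-1}-\eta_n)(t\eta_{n-1}^*-\eta_n^*).
\]
Then (a) holds, and the first expression shows that $Q\in\Q[x,t]$. By
the second expression and \eqref{eq_eta}, the coefficients of $t^2$,
$t$ and $1$ in $Q$ have degrees $m-1$, $m$ and $m-1$ in $x$. This gives
(b). Finally,
\[
 B^2Q(x,A/B)=-(q_np_{n-1}-q_{n-1}p_n)^2 .
\]
The polynomial $q_np_{n-1}-q_{n-1}p_n=q_{n-1}\eta_n-q_n\eta_{n-1}$ has
degree $0$ by \eqref{eq_eta}, and (c) follows.
\end{proof}

\begin{proof}[Proof under condition (ii)]
Define binary forms $G_j(U,V)$ of degree $j$ by
\[
 G_0=1,\qquad G_1=U,\qquad G_{j+1}=UG_j+V^2G_{j-1}.
\]
The coefficient of $U^j$ in $G_j$ is $1$. For an indeterminate $s$, put
\[
 F_s(U,V)=G_c(U,V)-sV\,G_{c-1}(U,V).
\]
This is a form of degree $c$ in $U,V$. At the point $(U,V)=(s^2-1,s)$,
the recurrence reads $G_{j+1}-s^2G_j=-(G_j-s^2G_{j-1})$, and
$G_1-s^2G_0=-1$. Hence
\begin{equation}\label{eq_seed}
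 F_s(s^2-1,s)=(-1)^c .
\end{equation}
As in the examples of \cite{BD}, we have here a Thue equation with
coefficients of degree one in a parameter, and a solution of degree
two. We now express this solution in a different basis.

Put
\[
 \lambda=\frac{n+e}{2},\qquad f=\frac{2m-n-(2c-1)e}{2}.
\]
These are integers because $e\equiv n\pmod2$. Condition (ii) gives
$e<2m-n\le n$, and we obtain
\begin{equation}\label{eq_degrees}
 1\le f\le e<\lambda<n,\qquad m=\lambda+f+(c-1)e .
\end{equation}
We take
\[
 s=x^\lambda+1,\qquad A=\frac{s^2-1}{x^e}=x^{\lambda-e}(x^\lambda+2),
\]
so that $\deg A=n$. The rational function $s/A$ is not a polynomial,
since $\lambda<n$. We can thus choose $x_0\in\Q$ at which neither $A$
nor the $(f-1)$-th derivative of $s/A$ vanishes. Let $r\in\Q[x]$ be the
Taylor polynomial of order $f-1$ of $s/A$ at $x_0$. Its degree is
exactly $f-1$, and
\[
 B=\frac{s-rA}{(x-x_0)^f}
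\]
is a polynomial of degree $n-1$. This proves (a).

Define
\[
 Q(x,t)=F_s(U,V)\quad\text{with}\quad U=tx^e,\quad V=tr+(x-x_0)^f .
\]
For $t=A/B$ we have $BU=s^2-1$ and $BV=s$. So (c) follows from
\eqref{eq_seed} by homogeneity.

Clearly $\deg_tQ\le c$. As polynomials in $x$, the quantities $U$ and
$V$ have degrees $e$ and $f\le e$, and leading coefficients $t$ and
$1$. By \eqref{eq_degrees}, the term $G_c(U,V)$ has degree at most
$ce<m$ in $x$, and the term $sVG_{c-1}(U,V)$ has degree at most $m$.
The coefficient of $x^m$ in the latter is $G_{c-1}(t,1)$ if $f=e$, and
$G_{c-1}(t,0)$ if $f<e$. In both cases the coefficient of $x^mt^{c-1}$
in $Q$ is $-1$. This proves (b).
\end{proof}

\section{Proof of Theorems A and B}

In both proofs it is enough to bound degrees, heights and distances
from above. This is due to the following observation, which is used in
Section 2 of \cite{Bu2}.

\begin{lemma}\label{lem_automatic}
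Let $\xi\ne\zeta$ be algebraic numbers of degrees at most $n$ and at
most $m$, such that
\[
 H(\xi)\ll X,\qquad H(\zeta)\ll Y,\qquad |\xi-\zeta|\ll X^{-m}Y^{-n}.
\]
If $X$ and $Y$ are large enough in terms of $n$, $m$ and the implied
constants, then the degrees are exactly $n$ and $m$, and the three
estimates hold with $\asymp$ in place of $\ll$.
\end{lemma}

\begin{proof}
Let $n'$ and $m'$ be the degrees of $\xi$ and $\zeta$. By
\eqref{liouville},
\[
 X^mY^n\ll|\xi-\zeta|^{-1}\ll H(\xi)^{m'}H(\zeta)^{n'}\ll X^{m'}Y^{n'}.
\]
This forces $m'=m$ and $n'=n$. All four quantities are then comparable,
and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $A,B,Q$ be as in Proposition \ref{prop_identity}, and let
$a=\lceil X\rceil$. As $a\to\infty$, the polynomial
$a^{-n}\big(A(ax)-aB(ax)\big)$ converges to a non-zero multiple of
$x^{n-1}(x-\gamma)$, where $\gamma\ne0$ is the ratio of the leading
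coefficients of $B$ and $A$. Hence $A-aB$ has a real root
$\xi_0=(\gamma+o(1))a$. By (c),
\begin{equation}\label{eq_value}
 |Q(\xi_0,a)|\asymp|B(\xi_0)|^{-c}\asymp a^{-(n-1)c}.
\end{equation}
The coefficient of $x^mt^c$ in $Q$ must vanish, since otherwise we
would have $|Q(\xi_0,a)|\asymp a^{m+c}$. By (b), the polynomial
$a^{-(m+c-1)}Q(ax,a)$ therefore converges to a non-zero multiple of
$x^{m-1}(x-\gamma')$ for some real $\gamma'$. The estimate
\eqref{eq_value} shows that this limit vanishes at $\gamma$. So
$\gamma'=\gamma$, and $\gamma$ is a simple root of the limit.

It follows that $Q(x,a)$ has a real root $\zeta_0=(\gamma+o(1))a$, and
that $|\partial_xQ(x,a)|\asymp a^{m+c-2}$ for $x$ between $\xi_0$ and
$\zeta_0$. By \eqref{eq_value} and the mean value theorem,
$|\xi_0-\zeta_0|\asymp a^{2-m-nc}$. The numbers $\xi=1/\xi_0$ and
$\zeta=1/\zeta_0$ thus satisfy
\[
 |\xi-\zeta|\asymp a^{-m-nc}.
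\]
They are roots of non-zero integer polynomials of degrees at most $n$
and $m$, whose coefficients are $\ll a$ and $\ll a^c$ respectively.
Gelfond's inequality for the heights of factors (Lemma A.3 of
\cite{Bu1}) gives $H(\xi)\ll a$ and $H(\zeta)\ll a^c$. We conclude by
Lemma \ref{lem_automatic} with $Y=X^c$.
\end{proof}

For Theorem B, we restrict a binary form to a sublattice of $\Z^2$
which contains a given point, and we use a basis of this sublattice
adapted to one of the roots. For the lattice $\Z^2$ itself, such bases
come from consecutive convergents, as in Proposition 3.1 of \cite{Al}
(see also \cite{Ev}). A given number may have no convergents of the
size that we need, and the next result remedies this by varying the
lattice.

\begin{proposition}\label{prop_basis}
Let $0<\varepsilon<\theta<K$, and let $X$ be large enough in terms of
these numbers. Let $L,L'$ be orthonormal linear forms on $\R^2$, and
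let $v\in\Z^2$ be a primitive point with $2X^\theta<\|v\|\le X^K$. Then
there exist a prime $d\in[X^{2\theta},2X^{2\theta}]$ and a real number
$T\in[1,X^\varepsilon]$ such that the rectangle
\[
 \cC(T)=\big\{w\in\R^2 : |L(w)|\le\sqrt d/T,\ \ |L'(w)|\le T\sqrt d\,\big\}
\]
contains a basis of the lattice
$\Lambda_d=\{w\in\Z^2 : \det(v,w)\equiv0 \bmod d\}$.
\end{proposition}

\begin{proof}
The lattice $\Lambda_d$ has index $d$ in $\Z^2$, and $\cC(T)$ has area
$4d$. By Minkowski's theorem, $\cC(T)$ contains a non-zero point of
$\Lambda_d$. If it contains two independent points of $\Lambda_d$, then
it contains a basis, namely such a pair with the least absolute value
of the determinant.

Suppose that the conclusion fails for a prime $d$ in the given range.
Then, for each $T\in[1,X^\varepsilon]$, the set $\cC(T)\cap\Lambda_d$
spans a line. Only finitely many lines occur, and each occurs for a
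closed set of values of $T$. As the interval is connected, the line
does not depend on $T$. A shortest non-zero point $w$ of $\Lambda_d$ on
this line belongs to both $\cC(1)$ and $\cC(X^\varepsilon)$, and so to
the rectangle $\mathcal R$ defined by
\[
 |L|\le\sqrt2\,X^{\theta-\varepsilon},\qquad |L'|\le\sqrt2\,X^\theta .
\]
Write $w=kw_0$ with $k\ge1$ and $w_0$ primitive in $\Z^2$. Then
$w_0\in\mathcal R$ and $k\le2X^\theta<d$. Hence $d$ divides
$\det(v,w_0)$.

The rectangle $\mathcal R$ does not depend on $d$, and it contains
$O(X^{2\theta-\varepsilon})$ primitive points. Indeed, if there are
more than two of them, those with consecutive arguments form with the
origin non-overlapping triangles of area at least $1/2$. For each
primitive $w_0\in\mathcal R$, the integer $\det(v,w_0)$ is non-zero
because $\|w_0\|<\|v\|$, and its absolute value is at most
$2X^{K+\theta}$. So it has a bounded number of prime factors
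$\ge X^{2\theta}$. Thus the conclusion fails for only
$O(X^{2\theta-\varepsilon})$ primes. This is less than the number of
primes in $[X^{2\theta},2X^{2\theta}]$ when $X$ is large.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $c\in\cS(n,1)$ and $1\le c'<c$. We first show that
$c'\in\cS(n,1)$. Define $\theta>0$ by
\[
 \frac{c-\theta}{1+n\theta}=c' ,
\]
so that $c-\theta>1$. Fix $\varepsilon$ with
$0<\varepsilon<\min\{\theta,1/2\}$. Let $\xi$ and $\zeta=p/q$, in
lowest terms, satisfy \eqref{problem} with $m=1$ and with $X=H(\xi)$
large. Put $Y=H(\zeta)$ and $v=(p,q)$. From now on, the constants
implied by $\ll$ and $\asymp$ may also depend on $\kappa$.

Let $L(x,y)=(x-\xi y)/\sqrt{1+\xi^2}$, and complete it to an
orthonormal pair $L,L'$. Then
\begin{equation}\label{eq_v}
 0<|L(v)|\ll X^{-1}Y^{1-n},\qquad |L'(v)|\asymp Y .
\end{equation}
Proposition \ref{prop_basis}, with $K=c+1$, provides $d$, $T$ and a
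basis $w_1,w_2$ of $\Lambda_d$. With $W=T\sqrt d$, we have $W\le Y$ and
\[
 |L(w_i)|\le d/W,\qquad \|w_i\|\le\sqrt2\,W\qquad(i=1,2).
\]
Number the basis so that $|L(w_1)|\ge|L(w_2)|$. Then
$d=|\det(w_1,w_2)|\le2W|L(w_1)|$, and so $|L(w_1)|\asymp d/W$. Since
$v\in\Lambda_d$, we can write $v=p'w_1+q'w_2$ with $p',q'\in\Z$. We put
\[
 \xi'=-\frac{L(w_2)}{L(w_1)},\qquad X'=XdW^{n-2},\qquad Y'=\frac YW .
\]

The number $\xi'$ is the image of $\xi$ under an element of
$\mathrm{GL}_2(\Q)$, so it is real of degree $n$. Let $F$ be the binary
form attached to the minimal polynomial of $\xi$. We have
$F=M\,LL_2\cdots L_n$, where $L_2,\dots,L_n$ are complex linear forms
of norm one and $|M|\ll X$. The integral form $F(xw_1+yw_2)$ vanishes
at $(\xi',1)$, and therefore
\[
 H(\xi')\ll X\,(d/W)\,W^{n-1}=X' .
\]
Next, \eqref{eq_v} and $W\le Y$ give $|L(v)L'(w_i)|\ll X^{-1}$, whereas
$|L'(v)L(w_1)|\asymp dY'\ge1$. Hence
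\[
 |q'|=\frac{|\det(v,w_1)|}{d}\asymp Y',\qquad
 |p'|=\frac{|\det(v,w_2)|}{d}\ll Y' .
\]
Finally, the identity $L(v)=L(w_1)(p'-q'\xi')$ shows that
$\zeta'=p'/q'$ satisfies
\[
 0<|\xi'-\zeta'|=\frac{|L(v)|}{|q'L(w_1)|}
 \ll\frac{W^2}{dXY^n}=(X')^{-1}(Y')^{-n}.
\]
By Lemma \ref{lem_automatic}, we get $H(\xi')\asymp X'$,
$H(\zeta')\asymp Y'$ and
$|\xi'-\zeta'|\ll H(\xi')^{-1}H(\zeta')^{-n}$. Moreover
\[
 X'\asymp X^{1+n\theta}T^{n-2},\qquad Y'\asymp YX^{-\theta}T^{-1},
\]
where $1\le T\le X^\varepsilon$ and
$X^{c-\varepsilon}<Y<X^{c+\varepsilon}$. For large $X$, the ratio
$\log H(\zeta')/\log H(\xi')$ is thus $c'+O(\varepsilon)$, with a
constant depending only on $n$ and $c$. Since $X$ can be taken
arbitrarily large and $\varepsilon$ arbitrarily small, this proves that
$c'\in\cS(n,1)$.

So $\cS(n,1)$ is an interval. It contains $[1,2]$ by Theorem A (i), or
by \cite{BD}. Badziahin \cite{Ba} constructed infinitely many real
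cubic $\xi$ and rational $\zeta$ with $H(\zeta)\asymp H(\xi)^3$ and
$|\xi-\zeta|\ll H(\xi)^{-10}$ (see also Section 4 of \cite{Bu2}).
Therefore $\cS(3,1)$ contains $[1,3]$.

Under the $abc$ conjecture, Theorem 2 of \cite{Ba} states that
$|\xi-\zeta|\gg_{u,v}H(\xi)^{-u}H(\zeta)^{-v}$ for all real cubic $\xi$
and rational $\zeta$, whenever the real numbers $u,v$ satisfy
$2<v\le3$ and $u+3v>10$. Any $c\in\cS(3,1)$ then satisfies
$1+3c\le u+vc$. Letting $(u,v)$ tend to $(4,2)$, we obtain $c\le3$.
\end{proof}

\end{document}
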